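\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kr}{|{\rightarrow}\rangle}
\newcommand{\kl}{|{\leftarrow}\rangle}
\newcommand{\bl}{\langle{\leftarrow}|}
\begin{document}
\title{Continuous measurement and the optimal detection of gravitomagnetism.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how precisely the gravitomagnetic splitting of a continuously measured spin $1/2$ can be estimated, allowing every driving field, ancilla and feedback law. The optimal Fisher information is found exactly for every duration of the experiment. More generally, for any finite-dimensional sensor under efficient diffusive monitoring, it is given by one scalar differential equation. For the spin we obtain a closed formula, attained without ancillas by an explicit Rabi drive with linear feedback. We then solve to second order the problem in which the record is read only at the end. With dephasing rate $\gamma$ and duration $T$, the optimum falls short of $T/2\gamma$ by $(2\ln2-1)/4\gamma^2$ with feedback, and asymptotically by $\pi^2/4\gamma^2$ without it.
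\end{abstract}

\section{Introduction.}

General relativity predicts that a rotating mass drags the inertial frames around it. In weak fields this is described by the gravitomagnetic field \cite{CW}, whose action on macroscopic gyroscopes has been measured \cite{GPB}. Its action on intrinsic spin \cite{Mash} has not been observed, although experiments have been proposed \cite{GPS}.

Camacho \cite{Cam} considered a spin $1/2$ in the field of the Earth, driven by a rotating magnetic field while its energy is measured continuously. He showed that the Rabi transitions and the Zeno survival probability depend on the angular momentum $J$ of the Earth. His calculation follows one driving field and one constant output of the meter. It leaves open how well $J$ can be determined, and by which experiment.

The best available answers come from quantum metrology. Under Markovian noise, the leading long-time behavior of the optimal Fisher information is known \cite{DCS,ZZPJ,ZJ}. At finite times there are upper bounds \cite{WL,KGAD,DGD,PA}, which are known to be tight in special cases such as the damped oscillator. Wan and Lasenby \cite{WL} asked under what circumstances a bound of this kind can be saturated throughout the evolution.

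In this work we find the exact optimum, at all times, for every finite-dimensional sensor under efficient diffusive monitoring with feedback (Result 1). For the spin of \cite{Cam} we give it in closed form, with a protocol that attains it (Result 2). We also solve the version in which the strength of the measurement depends on $J$, as it does in \cite{Cam} (Result 3). Finally, we show that protocols without feedback from the meter obey a strictly stronger bound, and we find its sharp second-order constant (Result 4).

\section{Continuous measurement and the gravitomagnetic field.}

Let a spin $1/2$ be at rest on the axis of the Earth, at distance $Z$ from the center. If it precesses like a gyroscope, its Hamiltonian is
\begin{equation}
\hbar\Omega S,\qquad S=\frac{\sigma_z}{2},\qquad \Omega=\frac{2GJ}{c^2Z^3}.
\end{equation}
The convention of \cite{Cam} gives twice this $\Omega$. Nothing in the derivations depends on that factor, since the task is to estimate $\Omega$.

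In \cite{Cam} the meter multiplies the state, during each interval $dt$, by $\exp[-(\hbar\Omega S-E)^2dt/T\Delta E^2]$. Here $E$ is the output, $T$ the duration and $\Delta E$ the resolution. We keep all outputs $E(t)$ and define the record by $dY=2E\,dt/(\sqrt T\Delta E)$. The weight then becomes $\exp[-(dY-2L\,dt)^2/4dt]$, with
\begin{equation}\label{L}
L=\sqrt{\gamma/2}\;\sigma_z,\qquad \gamma=\frac{\hbar^2\Omega^2}{2T\Delta E^2}.
\end{equation}
This is a diffusive measurement of $\sigma_z$ with dephasing rate $\gamma$. We first regard $\gamma$ as a calibrated property of the apparatus. Its dependence on $\Omega$ is restored in Section 3.

Let us now allow any finite-dimensional sensor. Its Hamiltonian is $\hbar\Omega S$, where $S$ is not a multiple of the identity. It is monitored through fixed operators $L_1,\dots,L_n$, independent of $\Omega$, with records $Y_1,\dots,Y_n$. We put $M_j=L_j+L_j^\dagger$.

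A \emph{protocol} consists of a finite-dimensional ancilla, an initial pure state, and the following controls on sensor and ancilla:
\begin{itemize}
\item a Hamiltonian $\hbar H_c(t)$;
\item Hermitian operators $V_j(t)$, which generate the feedback $\exp(-i\sum_jV_jdY_j)$ after each increment of the record;
\item instantaneous unitaries at finitely many fixed times.
\end{itemize}
The controls may depend on the past record and on a reference value $\Omega_0$, but not on $\Omega$. We assume that $\|H_c\|+\sum_j\|V_j\|^2$ is bounded by an integrable function of time. Mixed states and further intermediate measurements are covered by purification and deferred measurement.

The unnormalized state obeys the It\^o equation \cite{WM}
\begin{equation}\label{sse}
d\psi=A\psi\,dt+\sum_jK_j\psi\,dY_j,
\end{equation}
where
\[
K_j=L_j-iV_j,\qquad
A=-i\Omega S-iH_c-\sum_j\Big(\tfrac12L_j^\dagger L_j+iV_jL_j+\tfrac12V_j^2\Big).
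\]
We write $\E$ for the average in which the $Y_j$ are independent Wiener processes. The physical law of the record has density $\|\psi\|^2$ with respect to it, and $\E\|\psi\|^2=1$. The solutions have finite moments of all orders, so the stochastic integrals below have zero mean. The coefficients satisfy
\begin{equation}\label{con}
K_j+K_j^\dagger=M_j,\qquad A+A^\dagger=-\sum_jK_j^\dagger K_j .
\end{equation}
Conversely, at $\Omega=\Omega_0$, any operators satisfying (\ref{con}) arise from suitable $V_j$ and $H_c$.

Let $\chi=\partial_\Omega\psi$ at $\Omega_0$. It vanishes at $t=0$ and obeys
\begin{equation}\label{chi}
d\chi=(A\chi-iS\psi)\,dt+\sum_jK_j\chi\,dY_j .
\end{equation}
The information available at time $T$ is the Fisher information of the record plus the mean quantum Fisher information of the conditional state \cite{ARTG}. Their sum is
\begin{equation}\label{F}
\F=4\,\E\left[\|\chi\|^2-\frac{(\im\langle\psi,\chi\rangle)^2}{\|\psi\|^2}\right]
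=\min_\Theta\,4\,\E\|\chi+i\Theta\psi\|^2 ,
\end{equation}
where $\Theta$ ranges over real functions of the record. The variance of a locally unbiased estimator of $\Omega$ is at least $1/\F$. We denote by $\F_*(T)$ the supremum of $\F$ over all protocols.

For two density matrices $\rho_0,\rho_1$ of the sensor, put
\[
s=\tr S(\rho_0-\rho_1),\qquad m_j=\tr M_j(\rho_0-\rho_1),
\]
and define, for $y\ge0$,
\begin{equation}\label{g}
g(y)=\max_{\rho_0,\rho_1}\Big(s-\frac y8|m|^2\Big).
\end{equation}
Let $D(O)$ be the largest eigenvalue of $O$ minus the smallest, so that $D(O)=\max\tr O(\rho_0-\rho_1)$. The function $g$ is nonnegative and nonincreasing, with $g(0)=D(S)>0$. It is Lipschitz with constant $\kappa=\max|m|^2/8$. Hence
\begin{equation}\label{ode}
\dot y_*=g(y_*),\qquad y_*(0)=0
\end{equation}
has a unique solution, which is positive for $t>0$.

The expression $4|x|^2+2y(s-x\cdot m)$ is convex in $x\in\mathbb R^n$ and affine on the compact convex set of pairs $(\rho_0,\rho_1)$. Its minimum over $x$ is at $x=ym/4$. The minimax theorem therefore gives
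\begin{equation}\label{dual}
2y\,g(y)=\min_x\big[4|x|^2+2y\,D(S-x\cdot M)\big].
\end{equation}
The minimizer in (\ref{dual}) is unique and continuous in $y$.

\medskip\noindent\emph{Upper bound.}
Let $x(t)$ be the minimizer at $y_*(t)$, and let $x_0(t)$ be the midpoint of the spectrum of $S-x\cdot M$. Put
\[
\xi=\chi+i\Theta\psi,\qquad \Theta_t=\int_0^t(x\cdot dY+x_0\,dt').
\]
It\^o's rule gives
\[
d\xi=\big[A\xi+i(x\cdot K+x_0-S)\psi\big]dt+\sum_j(K_j\xi+ix_j\psi)\,dY_j .
\]
Let $U=4\E\|\xi\|^2$. By (\ref{con}), the controls cancel from its derivative:
\begin{align}
\dot U&=4|x|^2+8\re\E\langle\xi,\,i(x\cdot M+x_0-S)\psi\rangle\label{U}\\
&\le4|x|^2+2\sqrt U\,D(S-x\cdot M).\nonumber
\end{align}
The last step is the Cauchy--Schwarz inequality. Instantaneous unitaries do not change $U$.

By (\ref{ode}) and (\ref{dual}), $\dot y_*=2|x|^2/y_*+D(S-x\cdot M)$. Wherever $\sqrt U>y_*$, the derivative of $\sqrt U$ is thus at most $\dot y_*$. Both functions start at zero, so $\sqrt U\le y_*$ at all times. From (\ref{F}), every protocol has $\F\le y_*(T)^2$.

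\medskip\noindent\emph{Attainability.}
We need an elementary extension property. Let $P$ be an orthogonal projector and $B$ a Hermitian operator. Suppose that $XP$ is prescribed, with $P(X+X^\dagger)P=2PBP$. Put $Q=XP-BP$, so that $PQ$ is anti-Hermitian. Then
\begin{equation}\label{ext}
X=B+Q-Q^\dagger(1-P)
\end{equation}
has the prescribed restriction and satisfies $X+X^\dagger=2B$. It is therefore enough to specify $K_j$ and $A$ on a subspace and to check (\ref{con}) there.

Fix $\rho_0,\rho_1$. Let $|0\rangle,|1\rangle$ be purifications of them, marked by orthogonal states of one more ancillary qubit. Then $\langle0|O|1\rangle=0$ for every operator $O$ of the sensor. Define
\[
e=\frac{|0\rangle+|1\rangle}{\sqrt2},\qquad e'=-i\,\frac{|0\rangle-|1\rangle}{\sqrt2},
\]
and let $P$ project on their span. With $\mu_j=\frac12\tr M_j(\rho_0+\rho_1)$ we have
\[
\langle e,M_je\rangle=\langle e',M_je'\rangle=\mu_j,\qquad
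\langle e,M_je'\rangle=-\frac{im_j}2,\qquad
\langle e',Se\rangle=\frac{is}2 .
\]
Let $y(t)$ solve
\begin{equation}\label{step}
\dot y=s-\frac y8|m|^2 ,
\end{equation}
and prescribe
\begin{equation}\label{KA}
\begin{aligned}
K_je&=\frac{\mu_j}2e,&\qquad K_je'&=\frac{\mu_j}2e'-\frac{im_j}2e,\\
Ae&=-\frac{|\mu|^2}8e,&
Ae'&=-\frac{|\mu|^2+|m|^2}8e'+\frac{i\,\mu\cdot m}4e+\frac{2i}y(1-P)Se .
\end{aligned}
\end{equation}
On the span of $e,e'$, the matrix of $K_j+K_j^\dagger$ equals that of $M_j$. The matrix of $A+A^\dagger$ has diagonal entries $-|\mu|^2/4$ and $-(|\mu|^2+|m|^2)/4$, and its $(e,e')$ entry is $i\mu\cdot m/4$. These are the entries of $-\sum_jK_j^\dagger K_j$. By (\ref{ext}), applied first to the $K_j$ and then to $A$, the prescription is realized by controls.

Substitution in (\ref{sse}) and (\ref{chi}) shows that the form
\begin{equation}\label{form}
\psi=\alpha e,\qquad \chi=\alpha\Big(\frac y2e'+i\theta e\Big),\qquad\theta\ \text{real},
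\end{equation}
is preserved, with
\[
d\alpha=\alpha\Big(\frac{\mu\cdot dY}2-\frac{|\mu|^2}8dt\Big),\qquad
d\theta=-\frac y4\,m\cdot(dY-\mu\,dt)-\langle e,Se\rangle\,dt .
\]
The last term of $Ae'$ cancels the part of $-iS\psi$ that would take $\chi$ out of the subspace. Since $y$ does not depend on the record, (\ref{F}) gives $\F=y^2$.

Now divide $[0,T]$ into steps of length $\delta$, and start from $\psi=e$, $y=0$. At the beginning of each step, choose a pair that maximizes (\ref{g}) at the current value $y_i$. Apply a unitary that takes the old $e,e'$ to the new ones. In the first step, $\rho_0$ and $\rho_1$ lie in the extreme eigenspaces of $S$. Then $(1-P)Se=0$, and the term with $1/y$ is absent. Afterwards $y\ge y(\delta)>0$, so all controls are bounded.

Within a step $y$ is nondecreasing and $y-y_i\le g(0)\delta$. Hence
\[
\dot y=g(y_i)-\tfrac18|m|^2(y-y_i)\ge g(y)-\kappa g(0)\delta .
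\]
Since $g$ is nonincreasing, $y(T)\ge y_*(T)-\kappa g(0)\delta T$. Letting $\delta\to0$, we obtain our main result.

\medskip\noindent\textbf{Result 1.} \emph{For every finite-dimensional sensor under efficient diffusive monitoring, and every $T>0$,}
\begin{equation}\label{main}
\F_*(T)=y_*(T)^2 ,
\end{equation}
\emph{where $y_*$ is defined by (\ref{g}) and (\ref{ode}). An ancilla of twice the dimension of the sensor suffices to approach this value.}

\medskip
In particular, (\ref{dual}) gives $\sqrt{\F_*}/T\to\min_xD(S-x\cdot M)$. Quadratic growth is possible exactly when $S$ is not a real combination of the identity and the $M_j$.

\section{Rabi driving and the optimal detection of gravitomagnetism.}

Let us return to the spin, for which $M=\sqrt{2\gamma}\,\sigma_z$. Here $s$ ranges over $[-1,1]$ and $m^2=8\gamma s^2$. Thus
\begin{equation}\label{gspin}
g(y)=\max_{|s|\le1}(s-\gamma ys^2)=
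\begin{cases}1-\gamma y,&y\le1/2\gamma,\\ 1/(4\gamma y),&y\ge1/2\gamma.\end{cases}
\end{equation}
The solution of (\ref{ode}) is $(1-e^{-\gamma t})/\gamma$ until $t_c=(\ln2)/\gamma$. After that, $y_*^2$ grows at the constant rate $1/2\gamma$.

The spin can attain this value exactly and with no ancilla. Let $\kr,\kl$ be the eigenstates of $\sigma_x$, with $\sigma_z\kr=\kl$. Start in $\kr$ and apply
\begin{equation}\label{prot}
V=\sqrt{\gamma/2}\;\sigma_y,\qquad H_c=-\Omega_0S+\frac{R(t)}2(1-\sigma_x).
\end{equation}
The term $-\Omega_0S$ can be dropped if the transverse fields rotate at frequency $\Omega_0$. In either case $R$ is a Rabi frequency. At $\Omega=\Omega_0$,
\[
K=\sqrt{2\gamma}\,\kr\bl,\qquad A=-(\gamma+iR)\kl\bl ,
\]
so $\psi=\kr$ for every record. Write $\chi=a\kr-\frac12(p+iq)\kl$ with $p,q$ real. Equation (\ref{chi}) becomes
\[
\dot p=-\gamma p+Rq,\qquad \dot q=1-\gamma q-Rp,\qquad da=-\sqrt{\gamma/2}\,(p+iq)\,dY .
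\]
By (\ref{F}),
\begin{equation}\label{Fpq}
\F=p^2+q^2+2\gamma\int_0^Tp^2dt,\qquad \frac{d\F}{dT}=2q-2\gamma q^2 .
\end{equation}
The first two terms are obtained from a final spin measurement along a fixed direction. The integral is the information in the record.

Take $R=0$ up to $t_c$. Then $p=0$ and $q=(1-e^{-\gamma t})/\gamma$. For $t>t_c$ take
\begin{equation}\label{R}
R(t)=\frac{\gamma}{\sqrt{1-e^{-2\gamma(t-t_c)}}},
\end{equation}
which is integrable at $t_c$. The solution is $q=1/2\gamma$ and $p=1/2R$. By (\ref{Fpq}), $\F$ grows at the rate $1/2\gamma$, as required.

\medskip\noindent\textbf{Result 2.} \emph{For a spin $1/2$ measured at a calibrated rate $\gamma$,}
\begin{equation}\label{closed}
\F_*(T)=
\begin{cases}
\dfrac{(1-e^{-\gamma T})^2}{\gamma^2},&\gamma T\le\ln2,\\[3mm]
\dfrac T{2\gamma}-\dfrac{2\ln2-1}{4\gamma^2},&\gamma T\ge\ln2 .
\end{cases}
\end{equation}
\emph{The single protocol (\ref{prot}), (\ref{R}) attains this value for all $T$.}

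\medskip
At long times $R\to\gamma$, and the record alone supplies the full rate $1/2\gamma$. For comparison, repeated Ramsey experiments that ignore the record give at most $T/2\mathrm e\gamma$ \cite{Hu}.

For $N$ separately monitored spins, the expression maximized in (\ref{g}) is $\sum_j(s_j-\gamma ys_j^2)$ with $|s_j|\le1$. Product states realize every choice of the $s_j$. Thus $g$ is multiplied by $N$, and the optimum is (\ref{closed}) with $T$ replaced by $NT$.

Let us now take the model of \cite{Cam} literally, so that $\gamma$ depends on $\Omega$. Put $\lambda=\partial_\Omega\sqrt{\gamma/2}\ne0$, and evaluate $\gamma$ and $\lambda$ at $\Omega_0$. Equation (\ref{chi}) is replaced by
\begin{equation}\label{chil}
d\chi=(A\chi-iS\psi-\lambda K^\dagger\sigma_z\psi)\,dt+(K\chi+\lambda\sigma_z\psi)\,dY .
\end{equation}
In the derivative of $U$, the two new terms containing $\langle K\xi,\sigma_z\psi\rangle$ cancel. Also $\|(\lambda\sigma_z+ix)\psi\|^2=(\lambda^2+x^2)\|\psi\|^2$. The only change in (\ref{U}) is therefore an added $4\lambda^2$. The same comparison gives $\F\le f(T)$, where
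\begin{equation}\label{f}
\dot f=4\lambda^2+2\sqrt f\,g(\sqrt f),\qquad f(0)=0 .
\end{equation}

To approach this bound, use $e,e'$ built from $\rho_{0,1}=(1\pm s\sigma_z)/2$. Then $\mu=0$, $\langle e,\sigma_ze\rangle=0$ and $\langle e',\sigma_ze\rangle=is$. Replace (\ref{KA}) by $Ke=Ae=0$ and
\begin{align*}
Ke'&=-\frac{im}2e-\frac{2\lambda}y\sigma_ze,\\
Ae'&=-\Big(\frac{m^2}8+\frac{2\lambda^2}{y^2}\Big)e'+\frac2y(1-P)(iS+\lambda K^\dagger\sigma_z)e .
\end{align*}
The conditions (\ref{con}) again hold on the subspace, because $\re\langle e',Ke'\rangle=0$ and $\|Ke'\|^2=m^2/4+4\lambda^2/y^2$. The noise term of (\ref{chil}) is now parallel to $e$, and the drift stays in the subspace. Using $\langle Ke',\sigma_ze\rangle=-2\lambda/y$, we find that $\chi$ keeps the form $\alpha ye'/2$ plus a multiple of $e$, with
\[
\dot y=s-\gamma ys^2+\frac{2\lambda^2}y .
\]
As before, piecewise constant choices of $s$ make $y^2$ follow the differential equation in (\ref{f}) arbitrarily closely, provided that $y$ starts from a positive value.

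Such a start is obtained by leaving $\kr$ uncontrolled for a time $\epsilon$. Then $\chi$ equals $(\lambda Y_\epsilon-i\epsilon/2)\sigma_z\psi$ plus a multiple of $\psi$. Its component orthogonal to $\psi$ has norm $y\|\psi\|/2$, where
\[
y=\frac{|2\lambda Y_\epsilon-i\epsilon|}{\cosh(\sqrt{2\gamma}\,Y_\epsilon)} .
\]
On the event $|Y_\epsilon|\le\gamma^{-1/2}$, this number lies in a compact subset of $(0,\infty)$. On that event, apply a unitary taking the directions of $\psi$ and of this component to $e$ and $e'$, and continue as above. Because (\ref{f}) is autonomous with a positive right side, $y(T)^2\ge f(T-\epsilon)-o(1)$ as $\delta\to0$. By (\ref{F}), $\F$ is at least the physical mean of $y(T)^2$ restricted to the event. The probability of the event tends to one as $\epsilon\to0$. We conclude:

\medskip\noindent\textbf{Result 3.} \emph{When the measurement rate depends on $\Omega$, the optimum $\F_*(T)$ is determined by}
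\begin{equation}
T=\int_0^{\F_*}\frac{du}{4\lambda^2+2\sqrt u\,g(\sqrt u)},
\end{equation}
\emph{with $g$ given by (\ref{gspin}).}

\medskip
For the meter (\ref{L}) with fixed $T\Delta E^2$, we have $4\lambda^2=2\gamma/\Omega^2$. Once $\F_*$ exceeds $1/4\gamma^2$, it grows at the rate $1/2\gamma+2\gamma/\Omega^2$. The second term presupposes a meter coupled to the gravitomagnetic energy itself.

\section{Quantum Zeno effect and the value of feedback.}

From now on $\gamma$ is again calibrated. The optimum (\ref{closed}) decreases with $\gamma$, so stronger measurement cannot improve the best precision.

Moreover, on resonance the record and the populations in the experiment of \cite{Cam} carry no Fisher information. To see this, pass to the rotating frame with the drive along $\sigma_y$. The initial state and all coefficients of (\ref{sse}) are then real, except for the detuning term. Complex conjugation reverses the detuning, so the joint probabilities of the record and of $\sigma_z$ are even in it. The dependence on $J$ of the resonant survival probability in \cite{Cam} comes entirely from the dependence of $\gamma$ on $\Omega$.

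Let us ask what can be achieved by any protocol that, like that one, does not react to the meter. We require $V=0$, and we require $H_c$ and the instantaneous unitaries to be independent of $Y$. Ancillas remain arbitrary, and the final measurement may depend on the whole record. Denote the supremum of $\F$ over this class by $\F_{\rm o}(T)$.

\medskip\noindent\emph{Upper bound.}
Take the constant $x=1/(2\sqrt{2\gamma})$, so that $S=xM=2xL$. For $\xi=\chi+ixY_t\psi$, equation (\ref{U}) gives $4\E\|\xi\|^2=T/2\gamma$ at time $T$.

Let $\zeta$ be the derivative of $\psi$ under the shift $Y_t\to Y_t+\epsilon t$. The controls do not depend on $Y$, so
\[
d\zeta=(A\zeta+L\psi)\,dt+L\zeta\,dY .
\]
Comparison with (\ref{chi}) gives $\chi=-2ix\zeta$.

Let $v$ be a bounded real Lipschitz function, evaluated at $Y_T$. The Cameron--Martin formula states that $\E\,\Phi(Y+\epsilon t)=\E[\Phi(Y)e^{\epsilon Y_T-\epsilon^2T/2}]$. Differentiating it at $\epsilon=0$ for $\Phi=v\|\psi\|^2$, we obtain
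\[
\E\big[Tv'\|\psi\|^2+2v\re\langle\psi,\zeta\rangle\big]=\E\big[Y_Tv\|\psi\|^2\big].
\]
Since $\im\langle\psi,\xi\rangle=xY_T\|\psi\|^2-2x\re\langle\psi,\zeta\rangle$, this reads
\[
\E[v\im\langle\psi,\xi\rangle]=xT\,\overline{v'},
\]
where the bar denotes the physical average. The choice $\Theta=x(Y_T+Tv)$ in (\ref{F}) now gives
\begin{equation}\label{brown}
\F\le\frac T{2\gamma}+\frac{T^2}{2\gamma}\,\overline{(v^2+2v')} .
\end{equation}

Under the physical law, $Y$ is a Wiener process plus a drift of modulus at most $\sqrt{2\gamma}$. Put
\[
\tau=\gamma T>1,\qquad r=2\sqrt{T\ln\tau},\qquad \ell=\sqrt{2\gamma}\,T+2r .
\]
The probability of $|Y_T|>\ell-r$ is at most $2e^{-r^2/2T}=2/\tau^2$. Choose
\[
v(z)=-\frac\pi\ell\tan\frac{\pi z}{2\ell}\qquad\text{for }|z|\le\ell-r,
\]
and continue it by constants outside. Inside this interval $v^2+2v'=-\pi^2/\ell^2$. Outside it, $v'=0$ and $v^2\le4/r^2$. Since $\ell\ge2r$,
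\[
\overline{(v^2+2v')}\le-\frac{\pi^2}{\ell^2}+\frac2{\tau^2}\Big(\frac{\pi^2}{\ell^2}+\frac4{r^2}\Big)\le-\frac{\pi^2}{\ell^2}+\frac{14}{\tau^2r^2}.
\]
Inserting this in (\ref{brown}), we find
\begin{equation}\label{up}
\F_{\rm o}(T)\le\frac T{2\gamma}-\frac1{4\gamma^2}
\left[\frac{\pi^2}{\big(1+\sqrt{8\ln\tau/\tau}\,\big)^2}-\frac7{\tau\ln\tau}\right].
\end{equation}

\medskip\noindent\emph{Attainability.}
Draw $u\in[-1,1]$ with density $\cos^2(\pi u/2)$, and then $k$ independent signs $\eta_1,\dots,\eta_k$ of mean $u$. Let $w(\eta)$ be the resulting distribution of the signs. Prepare $k$ ancillary qubits in the state $\sum_\eta\sqrt{w(\eta)}\,|\eta\rangle$, and swap each one in turn into the spin for a time $\delta=T/k$.

All the operators acting on these qubits are diagonal in $\eta$. Hence (\ref{F}) equals the mean conditional variance of $\Sigma=\delta\sum_i\eta_i$ given the record. This variance is computed in the classical model
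\[
\Delta Y_i=\sqrt{2\gamma}\,\delta\,\eta_i+\text{independent Gaussian noise of variance }\delta .
\]
The mean square of $\Sigma-Tu$ is at most $T^2/k$. By the triangle inequality,
\[
\sqrt\F\ge T\varepsilon-T/\sqrt k,
\]
where $\varepsilon^2$ is the least mean square error in estimating $u$ from the increments $\Delta Y_i$.

The van Trees inequality \cite{GL}, for a prior density that vanishes at the endpoints, states that $1/\varepsilon^2$ is at most the Fisher information of the prior plus the mean Fisher information of the data. The former is $\pi^2$. Given $u$, the increments are independent. The density of each is that of a centered Gaussian of variance $\delta$, multiplied by $e^{-\gamma\delta}(\cosh z+u\sinh z)$, where $z=\sqrt{2\gamma}\,\Delta Y_i$. Since $\cosh z+u\sinh z\ge e^{-|z|}$, its Fisher information is at most
\[
\E\big[e^{|z|}\sinh^2z\big]=2\gamma\delta\,(1+o(1)),
\]
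uniformly in $u$. Letting $k\to\infty$, we obtain
\begin{equation}\label{low}
\F_{\rm o}(T)\ge\frac{T^2}{2\gamma T+\pi^2}\ge\frac T{2\gamma}-\frac{\pi^2}{4\gamma^2}.
\end{equation}
Together, (\ref{up}) and (\ref{low}) give:

\medskip\noindent\textbf{Result 4.} \emph{Without feedback from the meter, as $\gamma T\to\infty$,}
\begin{equation}
\F_{\rm o}(T)=\frac T{2\gamma}-\frac1{4\gamma^2}\left[\pi^2+O\Big(\sqrt{\frac{\ln\gamma T}{\gamma T}}\Big)\right].
\end{equation}

\medskip
Feedback thus reduces the second-order constant from $\pi^2\approx9.87$ to $2\ln2-1\approx0.39$. At long times, a single spin with feedback outperforms every protocol without it, however large its quantum memory.

We now place these results among earlier work. The upper bound in Section 2 adapts to a monitored sensor the optimization over purifications of \cite{FI,Esch}, in the differential form of \cite{WL,KGAD}. The right side of (\ref{closed}) already appears in \cite{WL,DGD} as an upper bound for unobserved dephasing. What is new is that these differential bounds, so adapted, are exact at every time for all efficiently monitored diffusive sensors. For the spin we have also shown that feedback is necessary to reach them at long times. Discarding the record gives a protocol without feedback, so (\ref{up}) shows that the bound is not attained at long times for unobserved dephasing. Results 1 and 4 therefore answer the question of \cite{WL} positively for monitored sensors with feedback, and negatively in general.

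Several ingredients are borrowed. Codes made of marked purifications come from \cite{ZZPJ}, and the protection of a subspace by Markovian feedback from \cite{AWM}. Holding a measured qubit on the equator is the strategy of rapid purification \cite{Jac}. Keeping the response of a sensor at its most productive value, while the surplus information is moved elsewhere, has been used to reach optimal asymptotic rates under relaxation \cite{OLL} and under heralded loss \cite{SN}. Inequality (\ref{brown}) is a quantum counterpart of Brown's identity \cite{Br}. The constant $\pi^2$ and the $\cos^2$ prior are those of the bounded normal mean problem \cite{Bi} and of the $\pi$-corrected Heisenberg limit \cite{GDWB}.

The loss of Fisher information in the Zeno regime was studied for repeated measurements in \cite{KM}. Monitoring is also known to restore quadratic growth under dephasing when the record reveals nothing about the spin \cite{ARG}. This is the case $M=0$ of Result 1, whereas the meter considered here does measure the spin.

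Finally, let us comment on experiments. Our optima are local in $\Omega$, and attaining them assumes unit detection efficiency and fast controls. The upper bounds remain valid for inefficient detectors, but we do not claim that they are then tight. Feedback on a continuously measured, Rabi-driven qubit has been demonstrated \cite{Vij}, so (\ref{closed}) can be tested with an ordinary detuning. Gravitomagnetism is far more demanding. At the pole $\Omega\approx3\times10^{-14}\,{\rm s}^{-1}$, and magnetic fields along the axis must be eliminated separately. For $N$ spins, a standard deviation below $\Omega$ requires $NT>2\gamma/\Omega^2$, which is about $2\times10^{27}\,$s for $\gamma=1\,{\rm s}^{-1}$. At a calibrated measurement rate, no driving field, ancilla or feedback law can lower this requirement.

\end{document}
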